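\documentclass[3p]{elsarticle}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\begin{frontmatter}
\title{Kinetic Relaxation for Isentropic Flow on Networks\\ under Mass and Energy Bounds Only}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the vector-valued BGK model on pipelines meeting at a junction relaxes to the isentropic gas equations, globally in time and for every $\gamma\in(1,3)$. The initial data need only have finite mass and energy, and the continuous coupling function need only have bounded mass and energy production. This removes the kinetic invariant domains from a theorem of Holle, both for the data and for the junction. The limit satisfies the entropy inequalities and the entropy flux inequalities at the junction for all convex generators of at most quadratic growth, including the energy. The maximum principle is replaced by two estimates based on the energy dissipation, and the Young measure is reduced by a short argument using Loewner's theorem. We give examples, among them the Cauchy problem on the line and a junction that accelerates the gas, and an extension to networks with cycles.
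\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:Intro}
This paper is about isentropic gas in pipelines that are joined at a junction. One way to model the junction is to prescribe, on the kinetic level, how arriving particles are sent back into the pipelines, and then to let the relaxation time $\epsilon$ tend to zero. We justify this limit under the assumptions that are already needed to solve the kinetic problem: finite mass and energy of the data, and control of the mass and energy produced at the junction.\medskip

The kinetic model is the vector-valued BGK model of Bouchut \cite{Bo1999}. Berthelin and Bouchut constructed its finite energy solutions \cite{BB2000} and proved their relaxation on the line \cite{BBkin,BBsingle} and with boundary conditions \cite{BBbdry}. These relaxation results concern uniformly bounded solutions. The bounds come from kinetic invariant domains, and compactness comes from the theory of DiPerna \cite{Di1983} and Lions, Perthame and Souganidis \cite{LPS1996}. The relative entropy method \cite{BV2005,KS2024} needs no such bounds, but it applies only while the limit is smooth. For the macroscopic equations without junctions, finite energy solutions were obtained by LeFloch and Westdickenberg \cite{LW2007} for $\gamma\le5/3$ and by Chen and Perepelitsa \cite{CP2010} for all $\gamma>1$; see \cite{CHLWW} for general pressure laws. They are limits of bounded entropy solutions or of viscous solutions. To our knowledge, the BGK limit for general finite energy data was not known even on the line.\medskip

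On networks, front tracking gives well-posedness for subsonic data of small variation \cite{CHS2008}. The work closest to ours is that of Holle \cite{Ho2020}. He solved the coupled BGK model for finite mass and energy data. He then proved relaxation, with entropy flux inequalities at the junction, under two further assumptions: the data lie in kinetic invariant domains, and the coupling function preserves these domains. The removal of the $L^\infty$-bounds is raised as a problem in \cite[Section 8.2]{Ho2020}. Holle, Herty and Westdickenberg \cite{HHW2020} later singled out the kinetic coupling function with maximal energy dissipation.\medskip

We remove both assumptions. Three difficulties have to be overcome. First, the energy inequality at the junction controls only the net energy flux, and not the arriving and departing fluxes separately. We bound both by a variant of the entropy generated by $v|v|$, which goes back to Lions, Perthame and Tadmor \cite{LPT1994}. Away from equilibrium its flux has no sign, so we localize it to distances proportional to the particle speed. Second, the $L^{\gamma+1}$-estimate for the density used in \cite{LW2007,CP2010} also loses its sign away from equilibrium. We recover it below a threshold that tends to infinity as $\epsilon\to0$, by applying an interaction functional in the style of Bony \cite{Bony} to truncated moments. The conservation defects of these moments are controlled by the dissipation, an idea familiar from fluid limits of the Boltzmann equation \cite{GL2002}. Third, the junction may put a fixed amount of energy into a vanishing amount of very fast gas. To keep the energy inequality local in time, we show that this energy does not return to the junction later.

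The Young measure has unbounded support. Its reduction is known in this situation \cite{LW2007,CP2010}, but we include a short proof that we have not seen elsewhere. We divide Tartar's commutation relation as in \cite{LPT1994} and observe that it then expresses a Loewner matrix as a Gram matrix.\medskip

Section \ref{sec:Main} states the results. Section \ref{sec:Basic} recalls the model and proves coercivity of the dissipation, and Section \ref{sec:Balance} derives the entropy balance. Section \ref{sec:Estimates} contains the estimates that replace the maximum principle. The limit is taken in Section \ref{sec:Relax}. Examples follow in Section \ref{sec:Examples}, and networks with several junctions in Section \ref{sec:Ext}. Two quoted tools are stated in the appendix.\medskip

As for notation, $L^1_\mu$ denotes $L^1$ with the weight $|\xi|$, and $\Omega_T=(0,T)_t\times(0,\infty)_x$. The class $\mathcal C$ consists of the convex $S\in C^1(\R)$ with $|S(v)|\le B(1+v^2)$ for some $B$. We fix an even $\zeta\in C_c^\infty(\R)$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Throughout, $0<\epsilon\le1$. Constants $c,C>0$ may depend on $T$ and on the data, but not on $\epsilon$. Differentials are omitted when they are clear.

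\section{Main Results}
\label{sec:Main}
Consider $d$ half-lines with cross-sections $A^i>0$ that meet at $x=0$. On each of them, $U^i=(\rho^i,\rho^iu^i)$ should solve
\begin{equation}\label{eq:Euler}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x(\rho u^2+\kappa\rho^\gamma)=0,\qquad t>0,\ x>0,
\end{equation}
where $\kappa>0$ and $1<\gamma<3$. We put $\theta=(\gamma-1)/2$. The kinetic unknowns $f^i(t,x,\xi)$ take values in $D=\{(f_0,f_1):f_0>0\}\cup\{0\}$ and solve
\begin{gather}
\partial_tf^i+\xi\partial_xf^i=\frac{M[f^i]-f^i}{\epsilon},\qquad t>0,\ x>0,\ \xi\in\R,\label{eq:BGK}\\
f^i(0,x,\xi)=f^{0,i}(x,\xi),\qquad f^i(t,0,\xi)=\Psi^i[t,f(t,0,\cdot)](\xi)\quad\text{for }\xi>0,\label{eq:Data}
\end{gather}
with a coupling function $\Psi\colon(0,\infty)\times L^1_\mu((-\infty,0),D)^d\to L^1_\mu((0,\infty),D)^d$. The Maxwellian $M$, the kinetic entropies $H_S$ and the entropy pairs $(\eta_S,G_S)$ are recalled in Section \ref{sec:Basic}. For the energy, $S(v)=v^2/2$, we drop the index $S$.

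Given $S^1,\dots,S^d\in\mathcal C$ and $b\in L^1_{\mathrm{loc}}[0,\infty)$, consider the condition that for a.e.\ $t$ and all $g$
\begin{equation}\label{eq:Junction}
\sum_{i=1}^dA^i\int_0^\infty|\xi|\,H_{S^i}(\Psi^i[t,g](\xi),\xi)\dd\xi\le\sum_{i=1}^dA^i\int_{-\infty}^0|\xi|\,H_{S^i}(g^i(\xi),\xi)\dd\xi+b(t).
\end{equation}
Our hypotheses are the following.
\begin{enumerate}[label=(H\arabic*)]
\item $f^{0,i}\in L^1((0,\infty)\times\R,D)$ and $\iint H(f^{0,i},\xi)\dd x\dd\xi<\infty$ for all $i$.
\item For every $T$, the map $g\mapsto\Psi[t,g(t,\cdot)](\xi)$ is continuous from $L^1_\mu((0,T)\times(-\infty,0),D)^d$ to $L^1_\mu((0,T)\times(0,\infty),D)^d$.
\item Condition \eqref{eq:Junction} holds for $S^i=1$ with some $b=b_0\ge0$, and for $S^i=v^2/2$ with some $b=b_H\ge0$.
\end{enumerate}
They are those of the kinetic existence theorem.

\begin{theorem}[{Holle \cite[Theorem 2.1, Lemma 4.1]{Ho2020}}]\label{thm:Holle}
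Under (H1)--(H3), problem \eqref{eq:BGK}--\eqref{eq:Data} has a $D$-valued solution $f_\epsilon$. Its components are continuous in $t\ge0$ with values in $L^1$, and continuous in $x\ge0$ with values in $L^1_\mu((0,T)\times\R)$ for every $T$. They are obtained from their initial and boundary values by integrating \eqref{eq:BGK} along almost every characteristic. For $(S,b)=(1,b_0)$ and $(S,b)=(v^2/2,b_H)$, and all $t\ge0$,
\begin{equation}\label{eq:Global}
\sum_iA^i\iint H_S(f^i_\epsilon(t,x,\xi),\xi)\dd x\dd\xi\le\sum_iA^i\iint H_S(f^{0,i},\xi)\dd x\dd\xi+\int_0^tb(s)\dd s.
\end{equation}
\end{theorem}

Our main result says that nothing more is needed for the relaxation. Denote the kinetic entropy fluxes at the junction by
\[
\psi^i_{S,\epsilon}(t)=\int_\R\xi\,H_S(f^i_\epsilon(t,0,\xi),\xi)\dd\xi .
\]

\begin{theorem}\label{thm:Main}
Assume (H1)--(H3), where $\Psi$ may depend on $\epsilon$ as long as $b_0$ and $b_H$ do not. Let $f_\epsilon$ be any solutions as in Theorem \ref{thm:Holle}, and let $U^i_\epsilon=\int f^i_\epsilon\dd\xi$. Every sequence $\epsilon\to0$ has a subsequence along which the following holds for all $i$ and all $T>0$.
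\begin{enumerate}[label=(\roman*)]
\item $U_\epsilon^i\to U^i$ almost everywhere. Moreover, $U^i_\epsilon\to U^i$ and $\eta(U^i_\epsilon)\to\eta(U^i)$ in $L^1((0,T)\times(0,X))$ for every $X>0$.
\item $U^i$ is a weak solution of \eqref{eq:Euler} with initial data $\int f^{0,i}\dd\xi$. For a.e.\ $t$, the two bounds \eqref{eq:Global} hold with $\sum_iA^i\int\eta_S(U^i(t,x))\dd x$ on the left. For every $\delta>0$,
\begin{equation}\label{eq:Higher}
\operatorname*{ess\,sup}_{x>0}\int_0^T\big(\rho^i|u^i|^3+(\rho^i)^{\gamma+\theta}\big)\dd t<\infty,\qquad\int_0^T\!\!\int_\delta^\infty(\rho^i)^{\gamma+1}\dd x\dd t<\infty .
\end{equation}
\item For every $S\in\mathcal C$ we have $\partial_t\eta_S(U^i)+\partial_xG_S(U^i)\le0$ in $\mathcal D'((0,\infty)^2)$, and the trace
\[
\overline{G_S(U^i)}=\lim_{h\to0}\frac1h\int_0^hG_S(U^i(\cdot,x))\dd x
\]
exists as a weak-$*$ limit of Radon measures on $(0,\infty)_t$.
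\item For every $S\in\mathcal C$, the sequence $\psi^i_{S,\epsilon}$ is bounded in $L^1(0,T)$, and each of its weak-$*$ cluster points $\psi^i_S$ satisfies
\begin{equation}\label{eq:Trace}
\overline{G_S(U^i)}\le\psi^i_S\qquad\text{on }(0,\infty),
\end{equation}
with equality for affine $S$. If $S(v)=o(v^2)$ as $|v|\to\infty$, then both sides belong to $L^1(0,T)$ and are weak $L^1$-limits.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Main}
In the situation of Theorem \ref{thm:Main}, suppose that \eqref{eq:Junction} holds for some $S^1,\dots,S^d\in\mathcal C$ and some $b$ independent of $\epsilon$. Then $\sum_iA^i\,\overline{G_{S^i}(U^i)}\le b$ as measures on $(0,\infty)$. In particular,
\[
\sum_{i=1}^dA^i\,\overline{\rho^iu^i}\le b_0,\qquad\sum_{i=1}^dA^i\,\overline{G(U^i)}\le b_H .
\]
If $\Psi$ conserves mass, then the first sum vanishes.
\end{corollary}

\begin{remark}\label{rem:Compare}
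Theorem 2.2 of \cite{Ho2020} assumes in addition that the kinetic Riemann invariants of $f^{0,i}$ lie in a bounded interval $[\omega^i_{\min},\omega^i_{\max}]$, and that
\begin{equation}\label{eq:Invariant}
\text{\eqref{eq:Junction} holds with $b=0$ and $S^i(v)=(v-\omega^i_{\max})_+^2+(\omega^i_{\min}-v)_+^2$.}
\end{equation}
The maximum principle \cite[Theorem 5.1]{Ho2020} then bounds $U^i_\epsilon$ and $\psi^i_{S,\epsilon}$ in $L^\infty$, and Theorem \ref{thm:Main} reduces to that result. The range of $\gamma$ and the class $\mathcal C$ are the same as there.
\end{remark}

\section{Basic Properties of the BGK Model}
\label{sec:Basic}
This section concerns a single pipeline. Let
\[
\lambda=\frac1{2\theta}-\frac12>0,\qquad a_\gamma=\frac{\sqrt{\gamma\kappa}}\theta,\qquad J_\lambda=\int_{-1}^1(1-z^2)^\lambda\dd z,\qquad c_{\gamma,\kappa}=\frac{a_\gamma^{-1/\theta}}{J_\lambda}.
\]
For a state $U=(\rho,\rho u)\in D$, with $u=0$ at the vacuum, we set
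\[
r=a_\gamma\rho^\theta,\qquad W=|u|+r,\qquad\chi_v=c_{\gamma,\kappa}\big(r^2-(v-u)^2\big)_+^\lambda,\qquad\sigma_v=\big(\theta v+(1-\theta)u\big)\chi_v .
\]
The Riemann invariants are $u\pm r$. The Maxwellian is $M(U,\xi)=(\chi_\xi,\sigma_\xi)$, and $M[f]=M(\int f\dd\xi,\cdot)$. The entropy pairs are $(\eta_S,G_S)=\int(\chi_v,\sigma_v)S(v)\dd v$. The choices $S=1$ and $S=v$ give the two conservation laws \eqref{eq:Euler}, and $\eta=\rho u^2/2+\kappa\rho^\gamma/(\gamma-1)$ is comparable to $\rho W^2$.

For given $\xi$, each $f\in D\setminus\{0\}$ equals $M(\hat U,\xi)$ for exactly one state $\hat U$. A hat marks the quantities belonging to this state:
\begin{equation}\label{eq:Hat}
\hat u=\frac{f_1/f_0-\theta\xi}{1-\theta},\qquad\hat r^2=(\xi-\hat u)^2+y,\qquad y=\Big(\frac{f_0}{c_{\gamma,\kappa}}\Big)^{1/\lambda},\qquad\hat W=|\hat u|+\hat r .
\end{equation}
We often write $H_S(f)$ for $H_S(f,\xi)$.

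\begin{proposition}[{\cite{BBkin}; see also \cite[Section 3]{Ho2020}}]\label{prop:Known}
For continuous $S$, the kinetic entropies have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $H_S(0)=0$. For $f\ne0$, $H_S(f)=\int\Phi(\hat U,\xi,v)S(v)\dd v$ with a kernel $\Phi\ge0$ supported in $|v-\hat u|\le\hat r$. Furthermore, $H_1(f)=f_0$, $H_v(f)=f_1$ and
\begin{equation}\label{eq:H}
H(f)=f_0\Big(\frac\theta2\xi^2+\frac{1-\theta}2\hat u^2+\frac{\theta\lambda}{2(\lambda+1)}y\Big).
\end{equation}
\item $\int(1,\xi)H_S(M(U,\xi))\dd\xi=(\eta_S,G_S)(U)$.
\item $H_S$ is continuous on $\{f_0>0\}$. If $S\in C^1$, it is of class $C^1$ there and $H_S'(f)=T_S(\hat U)$, where
\[
T_S(U)=\frac1{J_\lambda}\int_{-1}^1(1-z^2)^\lambda\begin{pmatrix}S(u+rz)+(\theta rz-u)S'(u+rz)\\S'(u+rz)\end{pmatrix}\dd z .
\]
For the energy, $T_{v^2/2}(U)=(\theta r^2/2-u^2/2,\,u)$.
\item If $S\in C^1$ is convex, then $H_S$ is convex on $D$, and for all $f,U\in D$
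\begin{equation}\label{eq:Subdiff}
H_S(f)\ge H_S(M(U,\xi))+T_S(U)\cdot(f-M(U,\xi)).
\end{equation}
\end{enumerate}
\end{proposition}

Integrating \eqref{eq:Subdiff} gives $\eta(\int f\dd\xi)\le\int H(f)\dd\xi$. We will use without comment that
\[
|\xi|\le\hat W,\qquad f_0\le C\hat W^{2\lambda},\qquad cf_0\hat W^2\le H(f)\le f_0\hat W^2,\qquad|H_S(f)|\le f_0\sup_{|v-\hat u|\le\hat r}|S(v)| .
\]
We also need an observation from \cite{LPT1994}. With $S_\pm=S(u\pm rz)$,
\[
G_S(U)=\frac\rho{J_\lambda}\int_0^1\big(u(S_++S_-)+\theta rz(S_+-S_-)\big)(1-z^2)^\lambda\dd z .
\]
Both terms are nonnegative if $S$ is odd and nondecreasing. For $S=v|v|$, the integral is continuous, homogeneous of degree three in $(u,r)$, and positive for $(u,r)\neq0$. Hence
\begin{equation}\label{eq:Odd}
G_S\ge0\ \text{ for odd nondecreasing }S,\qquad G_{v|v|}\ge c\rho W^3 .
\end{equation}

We now estimate the distance to equilibrium. Let $f\in L^1(\R,D)$ have finite energy, let $U=\int f\dd\xi$ and $M=M[f]$, and assume that
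\begin{equation}\label{eq:Adm}
M=0\quad\text{a.e.\ on }\{f=0\}.
\end{equation}
On $\{f\ne0\}$ define
\begin{align*}
q_S&=(H_S'(f)-T_S(U))\cdot(f-M),&e_S&=H_S(f)-H_S(M)-T_S(U)\cdot(f-M),\\
\Delta&=|\hat u-u|+|\hat r-r|,&\ell&=r|f_0-M_0|+\Delta(f_0+M_0).
\end{align*}
These quantities are set to zero on $\{f=0\}$, a set that contributes to none of the integrals below. Let $Q_S=\int q_S\dd\xi$, and write $q,Q$ for the energy. On $\{f\neq0\}$ we have
\begin{equation}\label{eq:Triangle}
|\hat W-W|\le\Delta,\qquad|\xi-u|\le r+\Delta,\qquad(r+\Delta)|f_0-M_0|\le\ell .
\end{equation}

\begin{lemma}\label{lem:Diss}
With constants depending only on $\gamma$ and $\kappa$:
\begin{enumerate}[label=(\roman*)]
\item $(f_0+M_0)\Delta^2\le Cq$.
\item $\int\ell\dd\xi\le C\sqrt{\rho Q}$ and $\int\Delta\ell\dd\xi\le C(r\sqrt{\rho Q}+Q)$.
\item $0\le e_S\le q_S$ for convex $S\in C^1$. If $S'$ is Lipschitz, then $|e_S|,|q_S|\le\norm{S''}_\infty\,q$.
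\item $|T_S(U)\cdot(f-M)|\le|S(u)|\,|f_0-M_0|+3\norm{S'}_\infty\,\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_M=r^2-(\xi-u)^2$, which may be negative. Then
\begin{equation}\label{eq:rr}
\hat r^2-r^2=y-y_M+(\hat u-u)(\hat u+u-2\xi).
\end{equation}
The scalar product of $H'(f)-T_{v^2/2}(U)$ with $(1,\theta\xi+(1-\theta)w)$ is therefore $\frac\theta2(y-y_M)+(1-\theta)(\hat u-u)(w-\frac{\hat u+u}2)$. Taking $w=\hat u$ for $f$ and $w=u$ for $M$, we find
\begin{equation}\label{eq:q}
q=\frac\theta2(y-y_M)(f_0-M_0)+\frac{1-\theta}2(f_0+M_0)(\hat u-u)^2 .
\end{equation}
Both terms are nonnegative. Below we use $1-s^p\ge\min(1,p)(1-s)$ for $s\in[0,1]$ and $p>0$.

(i) This inequality with $p=\lambda$ gives
\[
(y-y_M)(f_0-M_0)\ge c(f_0+M_0)\frac{(y-y_M)^2}{y+|y_M|}
\]
if $y_M>0$, and the same bound is obvious if $y_M\le0$. If $|\hat u-u|\ge\hat r+r$, then (i) follows from the second term in \eqref{eq:q}. Otherwise $|\xi-u|\le2(\hat r+r)$, so that $y+|y_M|\le5(\hat r+r)^2$. By \eqref{eq:rr}, $|\hat r-r|\le|y-y_M|/(\hat r+r)+3|\hat u-u|$, and (i) follows again.

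(ii) Where $M_0>f_0$, the inequality with $p=1/\lambda$ gives $y_M-y\ge c\,y_M(M_0-f_0)/M_0$. Thus $(M_0-f_0)^2\le CqM_0/y_M$ there. Since $\lambda>0$, we have $\int_{\{y_M>0\}}M_0/y_M\dd\xi=C\rho/r^2$. As $f_0$ and $M_0$ have the same integral, the Cauchy--Schwarz inequality yields
\[
r\int|f_0-M_0|\dd\xi=2r\int(M_0-f_0)_+\dd\xi\le C\sqrt{\rho Q}.
\]
By (i), also $\int\Delta(f_0+M_0)\dd\xi\le C\sqrt{\rho Q}$. Finally, $\Delta\ell\le(r\Delta+\Delta^2)(f_0+M_0)$.

(iii) The inequalities $e_S\ge0$ and $e_S\le q_S$ are \eqref{eq:Subdiff} at $U$ and at $\hat U$, respectively. For the second claim, apply them to $\norm{S''}_\infty v^2/2\pm S$.

(iv) Write $g=f-M$ and $T_S(U)=(T_0,T_1)$, so that $T_S(U)\cdot g=(T_0+uT_1)g_0+T_1(g_1-ug_0)$. Here $|T_0+uT_1|\le|S(u)|+2r\norm{S'}_\infty$ and $|T_1|\le\norm{S'}_\infty$. Moreover, $g_1-ug_0=\theta(\xi-u)g_0+(1-\theta)(\hat u-u)f_0$ is bounded by $\ell$ in absolute value.
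\end{proof}

\section{Entropy Balance for the BGK Model}
\label{sec:Balance}
From here to the end of Section \ref{sec:Relax} we work under the assumptions of Theorem \ref{thm:Main}. We fix $T$ and drop the indices $i$ and $\epsilon$ where possible.

Along almost every characteristic, $f$ is absolutely continuous with derivative $(M-f)/\epsilon$. This derivative vanishes a.e.\ on $\{f=0\}$, so \eqref{eq:Adm} holds for a.e.\ $(t,x)$. For $\xi<0$,
\[
f(t,0,\xi)=e^{-t/\epsilon}f^0(t|\xi|,\xi)+\frac1\epsilon\int_0^te^{-s/\epsilon}M(t-s,s|\xi|,\xi)\dd s .
\]
We apply Jensen's inequality, substitute $x=s|\xi|$, and use $|\xi|\le W$ on the support of $M$. This gives
\begin{equation}\label{eq:Arriving}
\int_0^T\!\!\int_{-\infty}^0|\xi|H(f(t,0,\xi))\dd\xi\dd t\le\iint H(f^0)\dd x\dd\xi+\frac1\epsilon\iint_{\Omega_T}\eta(U)\,e^{-x/(\epsilon W)}\dd x\dd t .
\end{equation}
Together with (H3), this shows that $H(f(t,0,\xi))\in L^1_\mu((0,T)\times\R)$ for fixed $\epsilon$. We need the following elementary chain rule (compare \cite{Bo2001}).

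\begin{lemma}\label{lem:Chain}
Let $\Theta(t,x,f,\xi)$ be measurable, of class $C^1$ in $(t,x,f)$ on $\{f_0>0\}$, and such that $|\Theta|\le C(f_0+H(f))$. Evaluate $\Theta$ and
\[
\dot\Theta=\Big(\partial_t\Theta+\xi\partial_x\Theta+\partial_f\Theta\cdot\frac{M-f}\epsilon\Big)\ind{f\ne0}
\]
at the solution. If $\dot\Theta$ is bounded above by a function in $L^1(\Omega_T\times\R)$, then it is integrable, and for $t\le T$
\[
\Big[\iint\Theta\dd x\dd\xi\Big]_0^t=\int_0^t\!\!\int_\R\xi\,\Theta|_{x=0}+\iint_{\Omega_t}\int_\R\dot\Theta .
\]
\end{lemma}

\begin{proof}
Consider a characteristic along which $M_0$, $H(M)$ and the upper bound are integrable. Once $f_0$ is positive, it stays positive, because $M_0\ge0$. The usual chain rule applies on compact time intervals where $f_0>0$. If $f$ vanishes up to a time $s_1$ and not afterwards, then Jensen's inequality gives
\[
(f_0+H(f))(s)\le\frac1\epsilon\int_{s_1}^s\big(M_0+H(M)\big)\to0\qquad\text{as }s\downarrow s_1 .
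\]
So $\Theta\to0$ as $s\downarrow s_1$. By monotone convergence, the integral of $\dot\Theta$ along the characteristic equals the difference of the values of $\Theta$ at its end points. Now integrate over all characteristics. The end point terms are integrable by \eqref{eq:Global} and the discussion above.
\end{proof}

\begin{proposition}\label{prop:Balance}
Let $S=S(t,x,v)$ be of class $C^1$ with $|S|+|\partial_tS|\le C(1+v^2)$ and $|\partial_xS|\le C(1+|v|)$. Assume that $S$ is convex in $v$, or that $\partial_v^2S\in L^\infty$. Then
\begin{equation}\label{eq:Balance}
\Big[\iint H_S(f)\dd x\dd\xi\Big]_0^t+\frac1\epsilon\iint_{\Omega_t}Q_S=\int_0^t\psi_{S(s,0,\cdot),\epsilon}(s)\dd s+\iint_{\Omega_t}\int_\R\big(H_{\partial_tS}(f)+\xi H_{\partial_xS}(f)\big).
\end{equation}
Furthermore,
\begin{equation}\label{eq:Basic}
\sup_{t\le T}\iint\big(f_0+H(f)\big)\dd x\dd\xi\le C,\qquad\iint_{\Omega_T}Q\le C\epsilon .
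\end{equation}
\end{proposition}

\begin{proof}
For convex $S$, take $\Theta=H_{S(t,x,\cdot)}(f,\xi)$. Its partial derivatives are continuous on $\{f_0>0\}$ by Proposition \ref{prop:Known}. We have $H_S'(f)\cdot(M-f)\le H_S(M)-H_S(f)$, and the right-hand side is integrable. So Lemma \ref{lem:Chain} applies, and \eqref{eq:Balance} follows from $\int(M-f)\dd\xi=0$. If $\partial_v^2S$ is bounded, write $S=(S+Cv^2)-Cv^2$. The first bound in \eqref{eq:Basic} is \eqref{eq:Global}. For the second, take $S=v^2/2$, sum over the pipelines with weights $A^i$, and use $\sum_iA^i\psi^i_{v^2/2,\epsilon}\le b_H$.
\end{proof}

\section{Uniform Estimates}
\label{sec:Estimates}
\subsection{Energy near the Junction}
The gas whose distance from the junction is at most $\tau$ times its speed carries, on average in time, an energy of order $\tau+\epsilon$.

\begin{proposition}\label{prop:Near}
For all $\tau>0$, with $C$ independent of $\tau$,
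\[
\mathcal I(\tau):=\iint_{\Omega_T}\rho W^2\ind{x\le\tau W}\le C(\tau+\epsilon),\qquad\iint_{\Omega_T}\int_\R H(f)\ind{x\le\tau\hat W}\le C(\tau+\epsilon).
\]
\end{proposition}

\begin{proof}
For $a>0$ let $P=P_a(v)=v(1-\zeta(v/a))$. This function is odd and nondecreasing, and it vanishes on $[-a,a]$. It satisfies $|P|\le|v|$, $|P-v|\le2a$, $|P'|\le C$ and $|P''|\le Ca^{-1}\ind{a\le|v|\le2a}$. We claim that there is $N\ge1$ such that, with constants independent of $a$,
\begin{equation}\label{eq:Pointwise}
\int\xi H_P(f)\dd\xi\ge c\rho W^2\ind{W\ge Na}-CW\sqrt{\rho Q}\,\ind{W\ge a/2}-CQ .
\end{equation}
For $S\in\{P,v\}$, Lemma \ref{lem:Diss} and \eqref{eq:Triangle} give
\begin{equation}\label{eq:Linear}
\Big|\int\xi\,T_S(U)\cdot(f-M)\Big|=\Big|\int(\xi-u)\,T_S(U)\cdot(f-M)\Big|\le C\int(W+\Delta)\ell\le C(W\sqrt{\rho Q}+Q).
\end{equation}
We distinguish three cases.

If $W<a/2$, then $H_P(f)\ne0$ forces $\hat W\ge a$, hence $\Delta\ge\hat W/2$. So $|\xi H_P(f)|\le f_0\hat W^2\le Cq$.

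If $W\ge Na$, we use \eqref{eq:Linear} for $S=v$, together with $\int\xi M_1\dd\xi=\rho u^2+\kappa\rho^\gamma\ge c_1\rho W^2$. We obtain
\[
\int\xi H_P(f)\ge\int\xi f_1-2a\int(W+\Delta)f_0\ge\Big(c_1-\frac2N\Big)\rho W^2-C(W\sqrt{\rho Q}+Q),
\]
and we fix $N=\max(1,4/c_1)$.

If $a/2\le W<Na$, we write
\[
\int\xi H_P(f)=G_P(U)+\int\xi\,T_P(U)\cdot(f-M)+\int\xi e_P .
\]
By \eqref{eq:Odd} and \eqref{eq:Linear}, it suffices to show $|\xi e_P|\le Cq$. Where $\Delta\le W$, this holds because $|\xi|\le2Na$ and $|e_P|\le Cq/a$. Where $\Delta>W$, we have $|\xi|\le2\Delta$, and each of the three terms of $e_P$ is bounded by $C\Delta(f_0+M_0)$, so Lemma \ref{lem:Diss}(i) applies. This proves \eqref{eq:Pointwise}.

Now let $S(x,v)=\int_0^{x/\tau}P_a(v)\dd a$. It is of class $C^1$, with
\[
S(0,\cdot)=0,\qquad|S|\le v^2,\qquad\partial_xS=\frac1\tau P_{x/\tau},\qquad|\partial_v^2S|\le C\int_{|v|/2}^{|v|}\frac{\dd a}a\le C .
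\]
By \eqref{eq:Balance}, \eqref{eq:Basic} and Lemma \ref{lem:Diss}(iii), $\iint_{\Omega_T}\int\xi H_{P_{x/\tau}}(f)\le C\tau$. Inserting \eqref{eq:Pointwise}, we get
\[
\mathcal I(\tau/N)\le C(\tau+\epsilon)+C\sqrt{\epsilon\,\mathcal I(2\tau)} .
\]
The number $Y=\sup_{\tau>0}\mathcal I(\tau)/(\tau+\epsilon)$ is finite for fixed $\epsilon$, by \eqref{eq:Basic}. It satisfies $Y\le C+C\sqrt Y$, so $Y\le C$.

For the second estimate, note that $H(f)\le Cq$ where $\Delta\ge\hat W/2$. Elsewhere $\hat W\le2W$, so $H(f)\ind{x\le\tau\hat W}\le4f_0W^2\ind{x\le2\tau W}$.
\end{proof}

\begin{corollary}\label{cor:Flux}
We have $\int_0^T\int_\R|\xi|H(f_\epsilon(t,0,\xi))\dd\xi\dd t\le C$. For $S\in\mathcal C$, the functions $t\mapsto\int|\xi|\,|H_S(f_\epsilon(t,0,\xi))|\dd\xi$ are bounded in $L^1(0,T)$. They are equi-integrable if $S(v)=o(v^2)$.
\end{corollary}

\begin{proof}
Since $e^{-z}=\int_0^\infty e^{-s}\ind{z\le s}\dd s$, the last term in \eqref{eq:Arriving} is at most $C\epsilon^{-1}\int_0^\infty e^{-s}\mathcal I(\epsilon s)\dd s\le C$. This bounds the part $\xi<0$ in every pipeline, and (H3) then bounds the part $\xi>0$. For $k\ge1$, the set $\{\hat W\le k\}$ contributes to $\int|\xi||H_S(f)|\dd\xi$ at most a constant depending on $k$ and $S$. On its complement $|H_S(f)|\le C_kH(f)$, and $C_k\to0$ as $k\to\infty$ if $S(v)=o(v^2)$.
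\end{proof}

\subsection{Higher Integrability of the Density}
We use the standard interaction identity. Suppose that $\partial_t\alpha_j+\partial_x\beta_j=s_j$ on $(0,T)\times\R$ for $j=0,1$, with $\alpha_j\in L^\infty_tL^1_x$ and $\beta_j,s_j\in L^1$. Let a superscript $h$ denote convolution in $x$ with a nonnegative mollifier. Differentiating $\iint_{x<x'}\alpha_0^h(t,x)\alpha_1^h(t,x')\dd x\dd x'$ in time gives
\begin{equation}\label{eq:Bony}
\iint(\alpha^h_0\beta^h_1-\alpha^h_1\beta^h_0)\dd x\dd t\le2\norm{\alpha_0}\norm{\alpha_1}+\norm{\alpha_0}\norm{s_1}_{L^1}+\norm{\alpha_1}\norm{s_0}_{L^1},
\end{equation}
where $\norm\cdot$ is the norm of $L^\infty_tL^1_x$. In this subsection, $\phi(x)\in[0,1]$ is smooth, vanishes for $x\le\delta/2$ and equals $1$ for $x\ge\delta$. Constants may depend on $\delta$. We apply \eqref{eq:Bony} to pairs $(\phi\alpha_j,\phi\beta_j)$, whose sources are $\phi s_j+\phi'\beta_j$.

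\begin{proposition}\label{prop:Density}
We have $\iint_{\Omega_T}\phi^2\rho^{\gamma+1}\ind{W\le\epsilon^{-\theta}}\le C$.
\end{proposition}

\begin{proof}
For $K\ge\epsilon^{-\theta}$ put
\[
\Lambda=K^{1/\theta}\ge\frac1\epsilon,\qquad\mathcal X(K)=\iint_{\Omega_T}\phi^2\rho^{\gamma+1}\ind{W\le K}.
\]
All constants are independent of $K$. Let $S_0(v)=\zeta(v/K)$, $S_1(v)=vS_0(v)$, $\hat\zeta=\zeta(\hat r/K)$ and
\[
(\alpha_j,\beta_j)=\int(1,\xi)\,\hat\zeta H_{S_j}(f)\dd\xi,\qquad s_j=\frac1\epsilon\int\partial_f\big(\hat\zeta H_{S_j}\big)\cdot(M-f)\dd\xi .
\]
The integrands vanish unless $\hat r\le2K$ and $|\hat u|\le4K$. So they are supported in $\Xi=\{\xi:\hat W\le6K\}$, and $\int_\Xi f_0\dd\xi\le CK^{2\lambda+1}=C\Lambda$. Thus $\alpha_j$ and $\beta_j$ are bounded for fixed $K$. They also satisfy $|\alpha_j|+|\beta_j|\le C\int(f_0+H(f))\dd\xi$.

\emph{Step 1: the sources.} We show that
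\begin{equation}\label{eq:Source}
\epsilon|s_j|\le CQ+C\sqrt{\rho Q}\,\ind{r>K/2,\ W<12K}.
\end{equation}
Let $S\in\{KS_0,S_1\}$, so that $|S|\le2K$, $|S'|\le C$ and $|S''|\le C/K$. Put $\Sigma=\partial_f(\hat\zeta H_S)\cdot(M-f)$. From \eqref{eq:Hat},
\[
f_0\,\partial_fy\cdot(M-f)=\frac y\lambda(M_0-f_0),\qquad f_0\,\partial_f\hat u\cdot(M-f)=M_0(u-\hat u).
\]
Hence $f_0|\partial_f\hat r\cdot(M-f)|\le C(\hat r|f_0-M_0|+M_0\Delta)\le C\ell$. With Lemma \ref{lem:Diss} and $K\ge1$, we get
\begin{equation}\label{eq:Sigma}
|\Sigma-\hat\zeta\,T_S(U)\cdot(M-f)|\le Cq+C\ell\,\ind{\hat r\ge K},\qquad|T_S(U)\cdot(M-f)|\le C(K|f_0-M_0|+\ell).
\end{equation}
In particular $\Sigma\in L^1(\Omega_T\times\R)$, and Lemma \ref{lem:Chain} gives $\partial_t\alpha_j+\partial_x\beta_j=s_j$. By Lemma \ref{lem:Diss}(i),
\begin{equation}\label{eq:Far}
K|f_0-M_0|+\ell\le C\Delta(f_0+M_0)\le Cq\qquad\text{wherever }\Delta\ge\tfrac12\max(K,r).
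\end{equation}
If $W\ge12K$, then $\Delta\ge W/2$ on $\Xi$, so $|\Sigma|\le Cq$. If $r\le K/2$, we use $\int(M-f)\dd\xi=0$ to replace $\hat\zeta$ by $\hat\zeta-1$ in $\int\hat\zeta\,T_S(U)\cdot(M-f)\dd\xi$. Apart from $Cq$, all terms are then supported in $\{\hat r\ge K\}$, where \eqref{eq:Far} applies. So $|\int\Sigma\dd\xi|\le CQ$ in both cases. In the remaining case $K|f_0-M_0|\le2\ell$, and \eqref{eq:Source} follows from \eqref{eq:Sigma} and Lemma \ref{lem:Diss}(ii).

If $r>K/2$, then $\rho\ge c/\epsilon$, and hence $\rho\le C\epsilon\rho^{\gamma+1}$. Therefore \eqref{eq:Source} and \eqref{eq:Basic} imply
\begin{equation}\label{eq:SourceInt}
\norm{\phi s_j+\phi'\beta_j}_{L^1(\Omega_T)}\le C+C\sqrt{\mathcal X(12K)} .
\end{equation}

\emph{Step 2: the determinant.} We show that $\mathcal J=\alpha_0\beta_1-\alpha_1\beta_0$ satisfies
\begin{equation}\label{eq:Det}
\mathcal J\ge\kappa\rho^{\gamma+1}\ind{W\le K}-C\Lambda Q-C\sqrt{\Lambda Q\rho^{\gamma+1}}\,\ind{W\le12K}.
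\end{equation}
Fix $(t,x)$ and let $\tilde S(v)=(v-u)S_0(v)$. Row and column operations give
\begin{equation}\label{eq:Frame}
\mathcal J=\int\hat\zeta H_{S_0}(f)\int(\xi-u)\hat\zeta H_{\tilde S}(f)-\int\hat\zeta H_{\tilde S}(f)\int(\xi-u)\hat\zeta H_{S_0}(f).
\end{equation}
We have $|H_{S_0}(f)|\le f_0$ and $|H_{\tilde S}(f)|\le(r+\Delta)f_0$. By the Cauchy--Schwarz inequality,
\[
|\mathcal J|\le2\int_\Xi f_0\int_\Xi(r+\Delta)^2f_0\le C\Lambda\Big(Q+r^2\int_\Xi f_0\Big).
\]
This is at most $C\Lambda Q$ if $Q\ge\rho r^2$, and also if $W\ge12K$, since then $r\le2\Delta$ on $\Xi$. As $\rho^{\gamma+1}\le C\Lambda\rho r^2$ for $W\le K$, \eqref{eq:Det} holds in these two cases.

Now let $W<12K$ and $Q<\rho r^2$. Both $S=rS_0$ and $S=\tilde S$ satisfy $|S|\le r$ on $[u-r,u+r]$, and $|S'|\le C$, $|S''|\le C/K$ on $\R$. Since $|\hat\zeta-\zeta(r/K)|\le C\Delta/K$, Lemma \ref{lem:Diss} gives
\[
|\hat\zeta H_S(f)-\zeta(r/K)H_S(M)|\le C\frac\Delta KrM_0+|T_S(U)\cdot(f-M)|+|e_S|\le C\Big(\ell+\frac qK\Big).
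\]
The left-hand side vanishes unless $|\xi-u|\le18K$. We have $Q\le r\sqrt{\rho Q}$ and $r\le12K$. So its integral is at most $C\sqrt{\rho Q}$, and its integral with the weight $|\xi-u|$ is at most $Cr\sqrt{\rho Q}$. The corresponding integrals of $|H_S(M)|$ are at most $\rho r$ and $\rho r^2$. We insert these bounds in $r$ times \eqref{eq:Frame} and use $\sqrt{\rho Q}\le\rho r$. The result is
\[
\big|\mathcal J-\zeta(r/K)^2(\eta_{S_0}G_{S_1}-\eta_{S_1}G_{S_0})\big|\le C\rho r\sqrt{\rho Q}\le C\sqrt{\Lambda Q\rho^{\gamma+1}} .
\]
Finally,
\[
\eta_{S_0}G_{S_1}-\eta_{S_1}G_{S_0}=\frac\theta2\iint(v-w)^2S_0(v)S_0(w)\chi_v\chi_w\dd v\dd w\ge0,
\]
and for $W\le K$ this equals $\rho(\rho u^2+\kappa\rho^\gamma)-(\rho u)^2=\kappa\rho^{\gamma+1}$. This proves \eqref{eq:Det}.

\emph{Step 3: conclusion.} Since $\alpha_j,\beta_j\in L^2(\Omega_T)$, we can remove the mollifier in \eqref{eq:Bony}. By \eqref{eq:SourceInt}, \eqref{eq:Det}, \eqref{eq:Basic} and $\epsilon\Lambda\ge1$,
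\[
\mathcal X(K)\le C\epsilon\Lambda+C\sqrt{\epsilon\Lambda\,\mathcal X(12K)} .
\]
The energy bound gives $\mathcal X(K)\le C\Lambda$, so $Y=\sup_{K\ge\epsilon^{-\theta}}\mathcal X(K)/(\epsilon K^{1/\theta})$ is finite. We obtain $Y\le C+C\sqrt Y$, hence $\mathcal X(\epsilon^{-\theta})\le Y\le C$.
\end{proof}

The variables $\xi$ and $v$ in the kernel $\Phi$ can have opposite signs only if $|\hat u|\le\hat r$. Large states of this kind carry little energy on the whole half-line.

\begin{corollary}\label{cor:Dense}
For all $k\ge1$ we have $\iint_{\Omega_T}\int_\R H(f)\ind{|\hat u|\le\hat r,\ \hat W\ge k}\le C(1/k+\sqrt\epsilon)$, with $C$ independent of $k$.
\end{corollary}

\begin{proof}
The region $x\le1$ is covered by Proposition \ref{prop:Near} with $\tau=1/k$. For $x\ge1$ take $\delta=1$. We first prove a rough estimate without truncation. Let
\[
\alpha_0=\rho,\qquad\beta_0=\alpha_1=\int\xi f_0\dd\xi=:\rho\bar\xi,\qquad\beta_1=\int\xi^2f_0\dd\xi .
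\]
Then $s_0=0$ and $\epsilon|s_1|=|\int(\xi-u)(M_0-f_0)\dd\xi|\le C\sqrt{\rho Q}$. The integrand in \eqref{eq:Bony} is nonnegative, by the Cauchy--Schwarz inequality for $(\phi f_0)^h\dd\xi$. Fatou's lemma and \eqref{eq:Basic} give
\begin{equation}\label{eq:Rough}
\iint_{\Omega_T}\phi^2\rho\,\Pi\le C\epsilon^{-1/2},\qquad\Pi=\int(\xi-\bar\xi)^2f_0\dd\xi .
\end{equation}
Since $M_0\le C\rho/r$, the integral of $M_0$ over $|\xi-\bar\xi|\le cr$ is at most $\rho/2$ for small $c$. Chebyshev's inequality then yields $\rho/2\le\int|f_0-M_0|\dd\xi+C\Pi/r^2$. With Lemma \ref{lem:Diss}(ii), we conclude that $\rho^\gamma\le C(\Pi+Q)$.

On the set in the statement, $k\le\hat W\le2\hat r$. Where $\Delta\ge\hat r/2$, we have $H(f)\le Cq$. Elsewhere $r\ge\hat r/2\ge k/4$, $W\le5r$ and $H(f)\le Cf_0r^2$. So the integral in $\xi$ is at most $CQ+C\rho^\gamma\ind{r\ge k/4,\ W\le5r}$. Consider a point with $r\ge k/4$ and $W\le5r$. If $W\le\epsilon^{-\theta}$, we use $\rho^\gamma\le Ck^{-1/\theta}\rho^{\gamma+1}$ and Proposition \ref{prop:Density}. If $W>\epsilon^{-\theta}$, then $\rho\ge c/\epsilon$, so $\rho^\gamma\le CQ+C\epsilon\rho\Pi$, and we use \eqref{eq:Rough}.
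\end{proof}

\section{Relaxation to the Macroscopic Limit}
\label{sec:Relax}
\subsection{Interior Relaxation}
We start with the reduction of the Young measure. The kernels satisfy
\begin{equation}\label{eq:Kernel}
0\le\chi_v\le C\rho^{1-\theta},\qquad|\sigma_v|\le|v|\chi_v+C\rho,\qquad\text{hence}\quad|\eta_S|+|G_S|\le C_S\,\rho\ \text{ for }S\in C_c(\R).
\end{equation}
In particular, $\eta_S$ and $G_S$ are continuous on $D$ for such $S$.

\begin{proposition}\label{prop:Reduction}
Let $\av\cdot$ denote integration with respect to a probability measure $\nu$ on $D$ with $\av{\rho^2}<\infty$. If
\begin{equation}\label{eq:Tartar}
\av{\chi_v}\av{\sigma_w}-\av{\chi_w}\av{\sigma_v}=\theta(w-v)\av{\chi_v\chi_w}\qquad\text{for all }v,w\in\R,
\end{equation}
then $\nu$ is a Dirac mass.
\end{proposition}

\begin{proof}
By \eqref{eq:Kernel} and dominated convergence, $v\mapsto\chi_v\in L^2(\nu)$ is continuous. If the open set $O=\{v:\av{\chi_v}>0\}$ is empty, then $\nu$ is concentrated at the vacuum. Otherwise let $I$ be a connected component of $O$. On $I$ put $\tilde\chi_v=\chi_v/\av{\chi_v}$ and $g(v)=\av{\sigma_v}/(\theta\av{\chi_v})$. Then \eqref{eq:Tartar} reads
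\begin{equation}\label{eq:Gram}
\frac{g(w)-g(v)}{w-v}=\av{\tilde\chi_v\tilde\chi_w}.
\end{equation}
Thus $g\in C^1(I)$ with $g'(v)=\av{\tilde\chi_v^2}$, and all its Loewner matrices are Gram matrices. Theorem \ref{thm:Loewner} provides $c_1\ge0$ and a measure $m$ on $\R\setminus I$ such that
\[
\av{\tilde\chi_v\tilde\chi_w}=c_1+\int\frac{\dd m(s)}{(s-v)(s-w)} .
\]
So $\tilde\chi_v\mapsto(\sqrt{c_1},(\,\cdot\,-v)^{-1})\in\R\oplus L^2(m)$ extends to a linear isometry between the closed spans. The image depends analytically on $v\in I$, as the geometric series shows. Hence $v\mapsto\av{\tilde\chi_vh}$ is real analytic on $I$ for every $h\in L^2(\nu)$.

Let $w\in I$ and $h=\ind{u+r\le w}$. Then $\av{\tilde\chi_vh}$ vanishes for $v\ge w$, and therefore for all $v\in I$. The same holds for $h=\ind{u-r\ge w}$. We use this for all rational $v,w\in I$. It follows that for $\nu$-a.e.\ state, the interval $(u-r,u+r)$ contains $I$ as soon as it meets $I$. For a state in the support of $\nu$, this interval is also contained in $O$. So $\nu$-a.e.\ state whose interval meets $I$ satisfies $(u-r,u+r)=I$.

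This condition determines a single state $(\rho_I,\rho_Iu_I)$, which must have mass $p>0$. On $I$ we now have $g(v)=v+(1-\theta)u_I/\theta$ and $\av{\tilde\chi_v^2}=1/p$. Since $g'=\av{\tilde\chi_v^2}$, we get $p=1$.
\end{proof}

\begin{proposition}\label{prop:Compact}
Along a subsequence, $U_\epsilon\to U\in D$ a.e.\ and in $L^1(\Omega)$ for every bounded open set $\Omega\subset(0,\infty)^2$. Suppose that for some $p\ge2$
\begin{equation}\label{eq:Tight}
\lim_{k\to\infty}\limsup_{\epsilon\to0}\iint_\Omega\int_\R(f_\epsilon)_0\,\hat W^p\ind{\hat W\ge k}=0 .
\end{equation}
Then, for $j\in\{0,1\}$ and continuous $S$ with $|S(v)|\le B(1+|v|^{p-j})$,
\begin{equation}\label{eq:Moments}
\int\xi^jH_S(f_\epsilon)\dd\xi\to\int\xi^jH_S(M(U,\xi))\dd\xi\qquad\text{in }L^1(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $S\in C_c^2(\R)$. We first show that
\begin{equation}\label{eq:Equil}
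\int(1,\xi)H_S(f_\epsilon)\dd\xi-(\eta_S,G_S)(U_\epsilon)\to0\qquad\text{in }L^1(\Omega).
\end{equation}
For $L\ge1$, the velocities $|\xi|>L$ contribute at most $C/L$, because $\xi^2(f_0+M_0)\le C(H(f)+H(M))$. For $|\xi|\le L$ we use $|H_S(f)-H_S(M)|\le C(|f_0-M_0|+\ell+q)$. Distinguishing $\rho\le\delta$ from $\rho>\delta$ gives $\int|f_0-M_0|\dd\xi\le2\delta+C\delta^{-\theta}\sqrt{\rho Q}$. Now \eqref{eq:Equil} follows from \eqref{eq:Basic} by letting $\epsilon\to0$, then $\delta\to0$, and then $L\to\infty$.

Let $\tilde U_\epsilon=U_\epsilon\ind{W_\epsilon\le\epsilon^{-\theta}}$. By the energy bound, $U_\epsilon$ is equi-integrable and $\norm{U_\epsilon-\tilde U_\epsilon}_{L^1(\Omega_T)}\le C\epsilon^\theta$. Along a subsequence, both sequences generate the same Young measure $\nu_{t,x}$ on $\R^2$ \cite{Ball}. The energy, extended by $+\infty$ outside $D$, is lower semicontinuous, so $\nu_{t,x}$ is concentrated on $D$. By Proposition \ref{prop:Density}, $\av{\rho^{\gamma+1}}<\infty$ for a.e.\ $(t,x)$.

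By \eqref{eq:Kernel}, the fields $(\eta_S,G_S)(\tilde U_\epsilon)$ are bounded in $L^{\gamma+1}_{\mathrm{loc}}((0,\infty)^2)$, and \eqref{eq:Equil} also holds with $\tilde U_\epsilon$. By \eqref{eq:Balance}, their divergence is $-Q_S/\epsilon$ plus the divergence of a field that tends to zero in $L^1_{\mathrm{loc}}$. The term $Q_S/\epsilon$ is bounded in $L^1$. By the Arzel\`a--Ascoli theorem, it is thus precompact in the dual of $W_0^{1,\infty}$ on each rectangle. Since $\gamma+1>2$, products of two such fields are locally equi-integrable. Theorem \ref{thm:DivCurl} gives
\[
\av{\eta_SG_R-\eta_RG_S}=\av{\eta_S}\av{G_R}-\av{\eta_R}\av{G_S}\quad\text{a.e.},\qquad S,R\in C_c^2(\R).
\]
We have $\chi_v\sigma_w-\chi_w\sigma_v=\theta(w-v)\chi_v\chi_w$, so this is \eqref{eq:Tartar} tested with $S(v)R(w)$. Both sides of \eqref{eq:Tartar} are continuous in $(v,w)$. Countably many $S$ and $R$ therefore suffice to obtain \eqref{eq:Tartar} for a.e.\ $(t,x)$. By Proposition \ref{prop:Reduction}, $U_\epsilon$ converges locally in measure. It then converges in $L^1(\Omega)$, and a.e.\ along a further subsequence.

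For $S\in C_c^2$, \eqref{eq:Moments} follows from \eqref{eq:Equil}, \eqref{eq:Kernel} and Vitali's theorem. It extends to $S\in C_c$ by uniform approximation. Taking $S=|v|^p\zeta(v/k)$ and $k\to\infty$, we see from \eqref{eq:Tight} that $\eta_{|v|^p}(U)\in L^1(\Omega)$. By H\"older's inequality, $\rho W^p\le C\eta_{|v|^p}(U)$ is integrable too. For general $S$, replacing $S$ by $S\zeta(\cdot/k)$ changes the left-hand side of \eqref{eq:Moments} by at most $C\int f_0\hat W^p\ind{\hat W\ge k}\dd\xi$, and the right-hand side by at most $C\rho W^p\ind{W\ge k}$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(i) and (ii)]
Choose one subsequence for all pipelines. On $\Omega=(0,T)\times(0,X)$, Proposition \ref{prop:Near} with $\tau=X/k$ gives \eqref{eq:Tight} for $p=2$. So kinetic entropies of quadratic growth converge in $L^1(\Omega)$, and so do the fluxes generated by Lipschitz functions $S$. Since $0\le\int H(f_\epsilon)\dd\xi-\eta(U_\epsilon)\le Q$, we obtain (i).

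The weak formulation of \eqref{eq:Euler}, with its initial data, is the limit of \eqref{eq:Balance} for $S=\varphi(t,x)$ and $S=\varphi(t,x)v$, where $\varphi\in C_c^1([0,\infty)\times(0,\infty))$. The mass and energy bounds and the second bound in \eqref{eq:Higher} follow from \eqref{eq:Global} and Proposition \ref{prop:Density} by Fatou's lemma.

For the first bound in \eqref{eq:Higher}, let $S^\sharp_k(v)=\int_0^v\min(|s|,k)\dd s$ and $0\le\phi\in C_c(0,\infty)$. We use \eqref{eq:Balance} with $S=S^\sharp_k(v)\int_0^x\phi$. Since $|S^\sharp_k|\le v^2/2$ and $|(S_k^\sharp)''|\le1$, the limit $\epsilon\to0$ gives
\[
\iint_{\Omega_T}\phi\,G_{S_k^\sharp}(U)\le C\norm\phi_{L^1},
\]
with $C$ independent of $k$ and $\phi$. By \eqref{eq:Odd} and Fatou's lemma, $\iint_{\Omega_T}\phi\,\rho W^3\le C\norm\phi_{L^1}$. This is the claim.
\end{proof}

\subsection{Boundary Relaxation}
The convergence \eqref{eq:Moments} does not cover the energy flux. The next proposition supplies what is missing: in the limit, large velocities deliver no net entropy to the junction during any time interval.

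\begin{proposition}\label{prop:NoReturn}
For $k\ge2$, let $R_k\in\mathcal C$ vanish on $[-k,k]$ and satisfy $|R_k'(v)|\le B|v|$, with $B$ independent of $k$. Then, for $0\le\varphi\in C_c^1(0,T)$,
\[
\liminf_{k\to\infty}\,\liminf_{\epsilon\to0}\int_0^T\psi_{R_k,\epsilon}\,\varphi\dd t\ge0 .
\]
\end{proposition}

\begin{proof}
Write $\mathcal E_S(t)=\iint H_{S(x,\cdot)}(f)\dd x\dd\xi$, and put
\[
L=\sqrt k,\qquad\delta=\frac1L+L\sqrt\epsilon+\iint H(f^0)\ind{\hat W\ge k/2}\dd x\dd\xi .
\]
Then $\delta\to0$ if first $\epsilon\to0$ and then $k\to\infty$. We use two facts about functions $S(x,v)$, with constants independent of $k$.
\begin{enumerate}[label=(\alph*)]
\item If $0\le S\le Cv^2$ and $S=0$ for $|v|\le Lx$, then $\int_0^T\mathcal E_S\dd t\le C\delta$. This is Proposition \ref{prop:Near} with $\tau=1/L$.
\item If $v\,\partial_xS\le0$ and $|\partial_xS|\le CL|v|\ind{|v|\ge k/2}$, then $\iint_{\Omega_T}\int(\xi H_{\partial_xS}(f))_+\le C\delta$. Indeed, if $|\hat u|>\hat r$, then all points of $[\hat u-\hat r,\hat u+\hat r]$ have the sign of $\xi$, so $\xi H_{\partial_xS}(f)\le0$. Otherwise $|\xi H_{\partial_xS}(f)|\le CLH(f)\ind{\hat W\ge k/2}$, and Corollary \ref{cor:Dense} applies.
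\end{enumerate}
Split $R_k=R^++R^-$ into the convex functions $R^\pm=R_k\ind{\pm v>0}$.

The function $S=R^+(v-Lx)$ is convex in $v$ and satisfies the assumptions of (a) and (b). Using \eqref{eq:Balance} for $\varphi S$, we find
\[
\int\psi_{R^+,\epsilon}\,\varphi\ge-\int\varphi'\mathcal E_S-\iint_{\Omega_T}\int\varphi\,\xi H_{\partial_xS}(f)\ge-C\delta .
\]

For $R^-$, let $V(v)=(-v-k/2)_+^2$, so that $0\le R^-\le2BV$. Consider $S=V(v)-V(v+Lx)$. We have
\[
0\le S\le V,\qquad S(0,\cdot)=0,\qquad\partial_v^2S=2\cdot\ind{k/2<-v<k/2+Lx},\qquad\partial_xS=2L(-v-k/2-Lx)_+ .
\]
So $S$ is convex in $v$, has no flux at the junction, and satisfies the assumptions of (b). By \eqref{eq:Balance}, $\mathcal E_S(t)\le\mathcal E_V(0)+C\delta\le C\delta$ for all $t\le T$. The remainder $V(v+Lx)$ is covered by (a). Hence $\int_0^T\mathcal E_{R^-}\dd t\le C\delta$, and \eqref{eq:Balance} for $\varphi R^-$ gives
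\[
\int\psi_{R^-,\epsilon}\,\varphi\ge-\int\varphi'\mathcal E_{R^-}\ge-C\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(iii) and (iv)]
We claim that for all $S\in\mathcal C$ and $0\le\varphi\in C_c^1((0,\infty)\times[0,\infty))$
\begin{equation}\label{eq:Weak}
-\iint\big(\eta_S(U)\,\partial_t\varphi+G_S(U)\,\partial_x\varphi\big)\dd x\dd t\le\liminf_{\epsilon\to0}\int\psi_{S,\epsilon}(t)\,\varphi(t,0)\dd t .
\end{equation}
For Lipschitz $S$, this follows from \eqref{eq:Balance} for $\varphi S$, from $Q_S\ge0$, and from \eqref{eq:Moments}. For general $S$, let $S_k\in\mathcal C$ agree with $S$ on $[-k,k]$ and be affine on either side of this interval. Convexity and quadratic growth imply $|S'(v)|\le C(1+|v|)$, so Proposition \ref{prop:NoReturn} applies to $R_k=S-S_k$. The right-hand side of \eqref{eq:Weak} for $S_k$ therefore exceeds the one for $S$ by at most $o(1)$ as $k\to\infty$. The left-hand sides converge by dominated convergence, since $|\eta_{S_k}|+|G_{S_k}|\le C(1+\rho W^3)$ and \eqref{eq:Higher} holds. This proves \eqref{eq:Weak}, and with it the entropy inequality.

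Fix $0\le\varphi\in C_c^1(0,T)$. By the entropy inequality,
\[
x\mapsto\int G_S(U(t,x))\varphi(t)\dd t-\int_0^x\!\!\int\eta_S(U)\varphi'\dd t\dd x'
\]
agrees a.e.\ with a nonincreasing function. It is bounded by \eqref{eq:Higher}, so it has an essential limit at $x=0$. The averages $h^{-1}\int_0^hG_S(U)\dd x$ are bounded in $L^1(0,T)$ and converge when tested with any such $\varphi$. Hence they converge weakly-$*$, which proves (iii).

By approximation, \eqref{eq:Weak} holds for the test function $\varphi(t)(1-x/h)_+$. Letting $h\to0$ gives
\begin{equation}\label{eq:Liminf}
\int\varphi\dd\,\overline{G_S(U)}\le\liminf_{\epsilon\to0}\int\psi_{S,\epsilon}\,\varphi\dd t ,
\end{equation}
and \eqref{eq:Trace} follows. For affine $S$, apply it to $\pm S$. The bound on $\psi_{S,\epsilon}$ is Corollary \ref{cor:Flux}. Finally, let $S(v)=o(v^2)$. Then $\psi_{S,\epsilon}$ is equi-integrable by the same corollary. So are the averages of $G_S(U)$, because $|G_S|\le C_\delta+\delta\rho W^3$ for every $\delta>0$. The Dunford--Pettis theorem completes the proof.
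\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Main}]
By \eqref{eq:Data} and \eqref{eq:Junction}, $\sum_iA^i\psi^i_{S^i,\epsilon}\le b$. Multiply \eqref{eq:Liminf} by $A^i$ and sum over $i$. If mass is conserved, use $S^i=1$ and $S^i=-1$ with $b=0$.
\end{proof}

\section{Examples}
\label{sec:Examples}
In all examples, the initial data satisfy only (H1).

\subsection{Linear Coupling Conditions and the Whole Line}
Let $c^{ij}\ge0$ with $\sum_jc^{ij}=1$ and $\sum_iA^ic^{ij}=A^j$, and let
\[
\Psi^i[g](\xi)=\sum_jc^{ij}\big(g^j_0(-\xi),-g^j_1(-\xi)\big).
\]
By \cite[Section 7.2]{Ho2020}, \eqref{eq:Junction} holds with $b=0$ whenever $A^jS^j(v)=\sum_iA^ic^{ij}S^i(-v)$ for all $j$. For all these tuples, Corollary \ref{cor:Main} gives $\sum_iA^i\overline{G_{S^i}(U^i)}\le0$. The case $d=1$ is a solid wall, where we get $\overline{\rho u}=0$ and $\overline{G_S(U)}\le0$ for even $S\in\mathcal C$.

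For $d=2$, $A^1=A^2$ and $c^{12}=c^{21}=1$, reflecting the second pipeline turns \eqref{eq:BGK}--\eqref{eq:Data} into the Cauchy problem on $\R$. Here $\psi^1_{S,\epsilon}+\psi^2_{S(-\,\cdot),\epsilon}=0$. Adding the two inequalities \eqref{eq:Weak} shows that the limit is an entropy solution across $x=0$. Thus the relaxation limit of \cite{BBkin} holds for all data of finite mass and energy.

\subsection{The Coupling Condition with Maximal Dissipation}
In \cite{HHW2020}, the junction emits the same Maxwellian at rest into all pipelines: $\Psi^i[g]=M(U_*,\cdot)$ with $U_*=(\rho_*,0)$. The density $\rho_*$ is chosen so that the emitted mass flux equals $j=\sum_iA^i\int_{-\infty}^0|\xi|g^i_0\dd\xi$. To ensure (H2), we let the emitted mass flux be $\min(j,1/\epsilon)$ instead.

For even $S\in\mathcal C$ with $S\ge0$, the first component of $T_S(U_*)$ is nonnegative and the second vanishes. As in \cite{HHW2020}, \eqref{eq:Subdiff} then gives \eqref{eq:Junction} with $b=0$. The lost mass flux $(j_\epsilon-1/\epsilon)_+$ tends to zero in $L^1(0,T)$, because $j_\epsilon$ is equi-integrable by Corollary \ref{cor:Flux}. So the limit conserves mass at the junction, and $\sum_iA^i\overline{G_S(U^i)}\le0$ for all even $S\in\mathcal C$.

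\subsection{Unbounded Maxwellian Boundary Conditions}
Let $d=1$ and $\Psi[t,g]=M(U^b(t),\cdot)$, where $\rho^b|u^b|^3+(\rho^b)^{\gamma+\theta}\in L^1_{\mathrm{loc}}[0,\infty)$. Then (H2) and (H3) hold. With $F=(G_1,G_v)$, inequality \eqref{eq:Subdiff} implies
\[
\psi_{S,\epsilon}\le G_S(U^b)+T_S(U^b)\cdot\big((\psi_{1,\epsilon},\psi_{v,\epsilon})-F(U^b)\big).
\]
For $S\in\mathcal C$ with $S(v)=o(v^2)$, we take weak $L^1$-limits on sets of times where $\rho^b$ and $u^b$ are bounded. This yields the boundary condition of Dubois and LeFloch \cite{DL1988},
\[
\overline{G_S(U)}-G_S(U^b)-T_S(U^b)\cdot\big(\overline{F(U)}-F(U^b)\big)\le0\qquad\text{for a.e.\ }t>0 .
\]
For bounded data it was obtained in \cite{BBbdry}.

\subsection{An Accelerating Junction}
Condition \eqref{eq:Invariant} can fail even if $\Psi$ is linear and $b_0=b_H=0$. Let $d=1$ and
\[
\Psi[g](\xi)=\tfrac1{16}\big(g_0(-\xi/2),-2g_1(-\xi/2)\big).
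\]
Like a hydraulic ram, this junction discards three quarters of the arriving mass and returns the rest at twice the speed. It multiplies $\hat u$ by $-2$ and decreases $y$. By \eqref{eq:H}, $H(\Psi[g](\xi),\xi)\le\frac14H(g(-\xi/2),-\xi/2)$. So (H2) and (H3) hold with $b_0=b_H=0$, and Theorem \ref{thm:Main} applies.

Suppose that \eqref{eq:Invariant} held for some $\omega_{\min}<0<\omega_{\max}$. By \cite[Lemma 5.1]{Ho2020}, $\Psi$ would preserve the inclusion $[\hat u-\hat r,\hat u+\hat r]\subset[\omega_{\min},\omega_{\max}]$. The Maxwellian with Riemann invariants $\omega_{\min}$ and $0$ then shows $\omega_{\max}\ge2|\omega_{\min}|$. The one with Riemann invariants $-\delta$ and $\omega_{\max}$ shows $|\omega_{\min}|\ge\omega_{\max}-\delta$. For small $\delta>0$ this is a contradiction.

\section{Extensions and Outlook}
\label{sec:Ext}
\subsection{Networks with Several Junctions}
Consider finitely many bounded pipelines $[a^i_-,a^i_+]$ whose ends are attached to finitely many junctions, as in \cite[Section 8.1]{Ho2020}. Cycles are allowed. Each junction has its own coupling function. We read (H2) and \eqref{eq:Junction} junction by junction, with the departing particles on the left-hand side of \eqref{eq:Junction} and the arriving particles on the right. Fast gas can now circulate, so we need one more assumption on the junctions. The data may still be unbounded.

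\begin{theorem}\label{thm:Network}
Assume that every junction satisfies (H2) and (H3), and also \eqref{eq:Junction} with $b=0$ and $S^i=(|v|-k)_+^2$ for all $k\ge k_0$. Let $p\in\{2,3\}$, and let $f^{0,i}$ be $D$-valued with $\iint f^{0,i}_0(1+\hat W^p)\dd x\dd\xi<\infty$. For small $\epsilon$, there are coupled BGK solutions $f_\epsilon$ with initial data $f^{0,i}\ind{\hat W\le1/\epsilon}$. Along a subsequence, $U^i_\epsilon$ converges a.e.\ and in $L^1((0,T)\times(a^i_-,a^i_+))$, for every $T$, to a weak solution $U^i$ of \eqref{eq:Euler} with initial data $\int f^{0,i}\dd\xi$. Moreover,
\[
-\iint\big(\eta_S(U^i)\partial_t\varphi+G_S(U^i)\partial_x\varphi\big)\dd x\dd t\le\liminf_{\epsilon\to0}\Big(-\iint\Big[\xi H_S(f^i_\epsilon)\varphi\Big]_{x=a^i_-}^{x=a^i_+}\dd\xi\dd t\Big)
\]
for all $0\le\varphi\in C^1_c((0,\infty)\times[a^i_-,a^i_+])$ and all $S\in\mathcal C$ with $|S(v)|\le B(1+|v|^{p-1})$.
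\end{theorem}

\begin{proof}
For $1/\epsilon\ge k_0$, the truncated data and the junctions satisfy the invariant domain hypotheses of \cite[Theorem 8.1]{Ho2020} with $\omega^i_{\max}=-\omega^i_{\min}=1/\epsilon$. That theorem provides solutions along characteristics with $\hat W\le1/\epsilon$. They satisfy \eqref{eq:Balance}, with boundary terms at both ends and without growth restrictions on $S$. Summing over the pipelines gives \eqref{eq:Basic}, and also
\[
\sum_iA^i\iint H_{(|v|-k)_+^2}(f^i_\epsilon(t))\dd x\dd\xi\le\sum_iA^i\iint H_{(|v|-k)_+^2}(f^{0,i})\dd x\dd\xi,\qquad k\ge k_0 .
\]
Integration in $k$ gives the same inequality with exponent $3$. With exponent $p$, its right-hand side tends to zero as $k\to\infty$. By H\"older's inequality,
\[
f_0\hat W^p\le CH_{|v|^p}(f)\le C_1\big(H_{(|v|-k)_+^p}(f)+k^pf_0\big).
\]
The last term can be absorbed where $\hat W^p\ge2C_1k^p$, so \eqref{eq:Tight} holds. The proofs of Propositions \ref{prop:Density} and \ref{prop:Compact} use only \eqref{eq:Basic} and the equation in the interior. They apply on each pipeline, with a compactly supported cut-off $\phi$. We conclude by passing to the limit in \eqref{eq:Balance} with the help of \eqref{eq:Moments}.
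\end{proof}

\subsection{Outlook}
The proof of Theorem \ref{thm:Main} uses the junction only through the mass and energy inequalities integrated over $(0,t)$. It therefore applies to junctions with memory whenever the kinetic problem can be solved. We do not know whether the trace of the energy flux can have a singular part, or whether the additional assumption in Theorem \ref{thm:Network} can be dropped. Uniqueness of the limit and strong traces of $\rho$ and $\rho u$ are not addressed here.

\section{Appendix}
We state the two external tools used in Section \ref{sec:Relax}.

\begin{theorem}[{Conti, Dolzmann and M\"uller \cite{CDM2011}}]\label{thm:DivCurl}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $V_n\rightharpoonup V$ and $Z_n\rightharpoonup Z$ weakly in $L^2(\Omega,\R^2)$. Assume that $V_n\cdot Z_n$ is equi-integrable, and that $\operatorname{div}V_n$ and $\operatorname{curl}Z_n$ are precompact in the dual of $W_0^{1,\infty}(\Omega)$. Then $V_n\cdot Z_n\rightharpoonup V\cdot Z$ weakly in $L^1(\Omega)$.
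\end{theorem}

\begin{theorem}[{Loewner \cite{Lo1934}; see \cite{Do1974}}]\label{thm:Loewner}
Let $I\subset\R$ be an open interval and let $g\in C^1(I)$ be real-valued. Assume that for all $n$ and all distinct $v_1,\dots,v_n\in I$, the matrix with entries $(g(v_j)-g(v_k))/(v_j-v_k)$ for $j\ne k$ and $g'(v_j)$ on the diagonal is positive semidefinite. Then there are $c_0\in\R$, $c_1\ge0$ and a nonnegative measure $m$ on $\R\setminus I$ with $\int(1+s^2)^{-1}\dd m(s)<\infty$ such that
\[
g(v)=c_0+c_1v+\int\Big(\frac1{s-v}-\frac s{1+s^2}\Big)\dd m(s),\qquad v\in I .
\]
\end{theorem}

\end{document}
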